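\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\begin{document}

\centerline{\large\bf On the universal classical decay of the}
\smallskip
\centerline{\large\bf chromomagnetic Yang-Mills vacuum}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We follow a constant $SU(2)$ chromomagnetic field, perturbed by an amount
$\ep$, into the nonlinear stage of the Nielsen-Olesen instability, using the
complete classical equations in infinite volume. We prove that the fastest
unstable modes generate exact solutions which exist for all times and whose
perturbation series never terminate. As $\ep\to0$ the perturbed field converges
to such a solution after a delay which we determine up to $o(1)$. For
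homogeneous noise, Gaussian or of finite range, the delay is
$\ln\ep^{-1}+\frac14\ln\ln\ep^{-1}+{\rm const}$ and the limit is independent of
the noise: it is the solution generated by the Gaussian entire function.
\end{abstract}
\medskip

In 1977 Savvidy proposed the constant chromomagnetic field as a model of the
Yang-Mills vacuum \cite{sav}, and a year later Nielsen and Olesen found its
unstable mode \cite{no}. What this mode grows into has been debated ever since.
It has been studied through static vortex condensates \cite{cop}, through the
Euclidean effective action \cite{sav22}, and in real time by linear analysis
\cite{lin}, resummation of secular terms \cite{gelis} and lattice simulation
\cite{latt}. Guendelman and Nudelman \cite{gn} argued that the mode is
non-perturbative already in the classical theory, because in an axial gauge the
cubic terms of the charged field equation vanish on a mode of real frequency
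but not on the unstable one.

That test involves one frequency and one of the field equations, and it does
not say what replaces the linear evolution. Here we determine the nonlinear
evolution of small perturbations, with all modes and the back reaction of the
neutral field included. We know of no earlier proof even of nonlinear
instability for this background. The closest result is that of Hairer, L\^e and
Rosati \cite{hlr} for the parabolic Allen-Cahn equation, where small random data
produce a universal Gaussian field after a logarithmic time; see also
\cite{bvv}. Expansions in powers of a growing exponential are a standard tool in
instability proofs \cite{gren}, and the link between random lowest Landau level
states and Gaussian analytic functions is known from \cite{lll}.

\bigskip

Our conventions are as follows. We absorb $g$ into the potential and choose
units in which $gB=1$, so that a fluctuation of order one in the usual
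normalization has an amplitude $\ep$ of order $g$. Colour vectors lie in
$\mathbb R^3$, $[X,Y]$ is their vector product and $n$ is the third unit vector.
The charged part of $X$ is $W=(X^{(1)}-iX^{(2)})/\sqrt2$. In the gauge $A_0=0$
we put
\[
A=\bar A+a,\quad \bar A=\tfrac12(-x_2,x_1,0)\,n,\qquad
B=\bar B+b,\quad \bar B=(0,0,1)\,n ,
\]
\[
D=\partial+[A,\cdot\,],\quad \nabla=\partial+[\bar A,\cdot\,],\quad
(a\wedge b)_i=\epsilon_{ijk}[a_j,b_k],\quad Sa=a\wedge\bar B .
\]
On charged parts $[\nabla_1,\nabla_2]=-i$ and $SW=(iW_2,-iW_1,0)$, while $S$
annihilates neutral fields. The Yang-Mills equations for $u=(a,E,b)$ are
\begin{equation}
\partial_t a=E,\quad
\partial_tE=-\nabla\times b-Sa-a\wedge b,\quad
\partial_t b=\nabla\times E+a\wedge E ,
\label{ym}
\end{equation}
together with the constraints
\begin{equation}
b-\nabla\times a-\tfrac12a\wedge a=0,\qquad D\cdot E=0 .
\label{con}
\end{equation}
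By (\ref{ym}) the first expression in (\ref{con}) is constant in time, and so is
the second once the first vanishes. We abbreviate (\ref{ym}) as
$\partial_tu=\LL u+Q(u,u)$, with $Q$ symmetric and bilinear, and use the norms
\[
\|u\|_{k,r}=\sum_{j\le k}\|\nabla^ju\|_{L^2(|x|<r)},\qquad r\ge1 .
\]
Expectations are written $\langle\cdot\rangle$. Constants $C$ and $p$ may change
from line to line but never depend on $\ep$.

\bigskip

The unstable modes lie in the lowest Landau level. It consists of the solutions
of $(\nabla_1+i\nabla_2)\phi=0$, which are entire functions of $z=x_1+ix_2$
multiplied by $e^{-|z|^2/4}$. The projector $P$ onto this level acts on
$x_\perp=(x_1,x_2)$ with the kernel $K/2\pi$, where
\[
K(x,y)=\exp\left(\tfrac12z\bar w-\tfrac14|z|^2-\tfrac14|w|^2\right),\qquad
w=y_1+iy_2 .
\]
It commutes with the magnetic translations
\[
(M_c\psi)(x)=e^{i(c_1x_2-c_2x_1)/2}\,\psi(x-c),\qquad c\in\mathbb R^3 .
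\]
Every covariant derivative of $K$ is bounded by a polynomial in $x-y$ times
$e^{-|x_\perp-y_\perp|^2/4}$.

Let $\FF$ be the Hilbert space of lowest level functions $\phi(x_\perp)$ with
\[
\|\phi\|^2=\int|\phi|^2(1+|x_\perp|^2)^{-2}\,d^2x<\infty .
\]
It contains all the bounded ones. The mean value property gives $\phi=P\phi$,
and hence
\begin{equation}
|\nabla^j\phi(x)|\le C_j\,(1+|x_\perp|^2)\,\|\phi\| .
\label{point}
\end{equation}

For a complex function $\psi$ let $\psi^\sharp$ be the vector field with no
neutral part and with $W=\frac12(1,i,0)\psi$. For a vector field $a$ let
$a^\flat=W_1-iW_2$. Then $|\psi^\sharp|=|\psi|$, and $\Pi a=(Pa^\flat)^\sharp$ is
an orthogonal projector. If $\psi=P\psi$, with any dependence on $x_3$, then
\begin{equation}
\nabla\cdot\psi^\sharp=0,\qquad
\nabla\times\psi^\sharp=(-i\partial_3\psi)^\sharp,\qquad
S\psi^\sharp=-\psi^\sharp .
\label{sharp}
\end{equation}
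Thus $e^tU_1[\phi]$, with $U_1[\phi]=(\phi^\sharp,\phi^\sharp,0)$, solves the
linearized equations for every $\phi\in\FF$. The mode of squared frequency $-1$
considered in \cite{gn} is, up to a gauge transformation, of this form. Our
first result completes these modes to exact solutions.

\medskip\noindent
{\bf (I)} {\it For every $\phi\in\FF$ there is exactly one smooth solution
$u[\phi](\tau,x)$ of (\ref{ym}) on all of space-time such that, for all $k$ and
$R\ge1$,
\begin{equation}
\|u[\phi](\tau)-e^\tau U_1[\phi]\|_{k,R-\tau}=O(e^{3\tau/2}),\qquad
\tau\to-\infty .
\label{asym}
\end{equation}
It satisfies (\ref{con}) and is independent of $x_3$. On each bounded region,
for $\tau$ sufficiently negative, it is the sum of a convergent series
$\sum_{m\ge1}e^{m\tau}U_m[\phi]$ with $U_m$ of degree $m$ in $\phi$. If
$\phi\ne0$, infinitely many $U_m$ are non-zero. The gauge invariant densities
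begin with
\begin{equation}
\begin{split}
|E|^2&=e^{2\tau}|\phi|^2+O(e^{3\tau}),\\
|B|^2&=1-\frac2\pi\,e^{2\tau}\int K_0(2|x_\perp-y_\perp|)\,|\phi(y)|^2\,d^2y
+O(e^{3\tau}),
\end{split}
\label{dens}
\end{equation}
where $K_0$ is the modified Bessel function.}

\medskip
Our main result says that small perturbations follow these solutions. Consider
smooth, possibly random, Cauchy data $a^\ep,E^\ep$ at $t=0$ which satisfy
(\ref{con}). We assume that
\begin{equation}
(a^\ep)^\flat=\ep\alpha,\qquad (E^\ep)^\flat=\ep\beta,\qquad
\big\langle\|a^\ep\|_{k,r}+\|E^\ep\|_{k,r}\big\rangle\le C\ep\,r^p
\label{data}
\end{equation}
for all $k$ and all $r\ge1$, where $\alpha,\beta$ do not depend on $\ep$ and
$C,p$ may depend on $k$. Nothing more is required of the other components. Put
$\xi=P(\alpha+\beta)$. In each of three cases we define a large time $T=T(\ep)$
and a family of seeds $\phi_s\in\FF$, $s\in\mathbb R$.

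\medskip\noindent
(a) {\it Modes at rest.} Here $\alpha,\beta$ are bounded and independent of
$x_3$, and
\[
\ep e^T=1,\qquad \phi_s=\tfrac12\xi .
\]
(b) {\it Localized perturbations.} Here $\alpha,\beta$ have compact support, and
\[
\ep e^T=2(2\pi T)^{1/2},\qquad \phi_s=e^{-s^2/2}\int\xi\,dx_3 .
\]
(c) {\it Homogeneous noise.} Here $\alpha,\beta$ are random and their joint law
is invariant under all $M_c$. The covariance of any two of their covariant
derivatives at $x$ and $y$ is bounded in modulus by a bounded integrable
function of $x_3-y_3$. They are either jointly Gaussian, or of finite range
$\ell$, meaning that their restrictions to $x_3\le h$ and $x_3\ge h+\ell$ are
independent for every $h$. We suppose that
$\sigma^2=\int\langle\xi(0,0,h)\bar\xi(0)\rangle\,dh>0$ and set
\[
\sigma\ep e^T=2(4\pi T)^{1/4}.
\]
The seeds form the centred complex Gaussian field with
\begin{equation}
\langle\phi_s(x)\bar\phi_{s'}(y)\rangle=K(x,y)\,e^{-(s-s')^2/4},\qquad
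\langle\phi_s(x)\phi_{s'}(y)\rangle=0 .
\label{cov}
\end{equation}

In all three cases $\ep e^T=c_0T^\theta$ with a constant $c_0$, and with
$\theta=0,\frac12,\frac14$ respectively. Therefore
\begin{equation}
T=\ln\ep^{-1}+\theta\ln\ln\ep^{-1}+\ln c_0+o(1).
\label{time}
\end{equation}

\medskip\noindent
{\bf (II)} {\it Let $u^\ep$ be the solution of the full equations with these
data. For every $s$, as $\ep\to0$,
\begin{equation}
u^\ep\big(T+\tau,\;x_\perp,\;x_3+s\sqrt T\big)\longrightarrow
u[\phi_s](\tau,x_\perp),
\label{main}
\end{equation}
uniformly with all derivatives on compact sets of $(\tau,x)$. In case (c) the
convergence is in law, jointly for any finite number of values of $s$.}

\medskip
The proof also shows that $u^\ep$ exists in the past of any such compact set for
small $\ep$, with probability tending to one. There is no restriction on $\tau$,
so (\ref{main}) covers the stage in which the perturbation is as large as the
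background. In case (c) the noise is remembered only through $\sigma$, which
shifts the clock.

Admissible data are plentiful. Take $a_3=0$, and let the transverse components
of $a$ and $E$ be $\ep$ times fixed fields whose covariant derivatives have
uniformly bounded fourth moments. Gauss's law is then solved by
\[
E_3=-\int_0^{x_3}\sum_{j=1,2}\big(\nabla_jE_j+[a_j,E_j]\big)\,dx_3' ,
\]
and (\ref{data}) holds. A non-Gaussian example of (c) is $E=0$,
$a=\ep\alpha^\sharp$ with $\alpha=\sum_je^{i\vartheta_j}M_{c_j}\rho$. Here the
$c_j$ are Poisson points, the phases are independent and uniform, and $\rho$ is
smooth and compactly supported with $\int P\rho\,dx_3\neq0$.

\bigskip

The proofs start from two estimates. For a solution $v=(a,E,b)$ of
$\partial_tv=\LL v$ we have
\[
\tfrac12\partial_t|v|^2={\rm div}(E\times b)+a\cdot E-E\cdot Sa ,
\]
with colour indices contracted. The flux is at most $\frac12|v|^2$, and the last
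two terms add up to at most $2|a||E|\le|v|^2$. Hence the $L^2$ norm over a ball
which shrinks at unit speed grows at most like $e^t$. The derivative $\nabla^jv$
obeys the same equation, with a source linear in $\nabla^{j-1}v$ and with
constant coefficients. Induction on $j$ gives
\begin{equation}
\|e^{t\LL}v\|_{k,r}\le C(1+t)^ke^t\|v\|_{k,r+t}\le Ce^{5t/4}\|v\|_{k,r+t},
\qquad t\ge0,
\label{lin}
\end{equation}
with $C$ independent of $r\le\infty$.

Next, Kato's inequality $|\partial|v||\le|\nabla v|$ and the Sobolev inequality
give $\|v\|_{L^4}\le C\|v\|_{1,r}$ and $\|v\|_{L^\infty}\le C\|v\|_{2,r}$ on the
ball, uniformly in $r\ge1$. Since $Q$ contains no derivatives, the Leibniz rule
yields
\begin{equation}
\|Q(u,v)\|_{k,r}\le C\|u\|_{k,r}\|v\|_{k,r},\qquad k\ge2 .
\label{alg}
\end{equation}

Now fix $k\ge4$, $R\ge1$ and $\tau_0\le0$. For fields on the backward cone
$|x|\le R-\tau$ define
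\[
\tn{u}=\sup_{\tau\le\tau_0}e^{-3\tau/4}\|u(\tau)\|_{k,R-\tau},\qquad
\BB(u,v)(\tau)=\int_{-\infty}^\tau e^{(\tau-\tau')\LL}Q(u,v)(\tau')\,d\tau' .
\]
By (\ref{lin}) and (\ref{alg}),
\begin{equation}
\|\BB(u,v)(\tau)\|_{k,R-\tau}\le C\,\tn{u}\,\tn{v}\int_{-\infty}^\tau
e^{\frac54(\tau-\tau')+\frac32\tau'}d\tau'
=C_1e^{3\tau/2}\,\tn{u}\,\tn{v}.
\label{bil}
\end{equation}
Suppose that $\tn{v}\le M$ and $C_1Me^{3\tau_0/4}\le\frac18$. The map
$u\mapsto v+\BB(u,u)$ then preserves the ball $\tn{u}\le2M$ and contracts it by a
factor $\frac12$. So the equation
\begin{equation}
u=v+\BB(u,u)
\label{int}
\end{equation}
has a unique solution in that ball, and two such solutions satisfy
\begin{equation}
\tn{u-u'}\le2\,\tn{v-v'} .
\label{lip}
\end{equation}
The solution is $\sum_m u_m$, with $u_1=v$ and
$u_m=\sum_{0<j<m}\BB(u_j,u_{m-j})$. Indeed, the Catalan numbers which count the
terms of $u_m$ are at most $4^{m-1}$, so $\tn{u_m}\le2^{1-m}M$.

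If $v$ solves the linear equation, then $u$ solves (\ref{ym}). If $v$ vanishes
before some time and solves the linear equation afterwards, then $u$ solves the
Cauchy problem for (\ref{ym}) with the same data at that time.

\bigskip

To prove (I) take $v=e^\tau U_1[\phi]$. By (\ref{point}),
\begin{equation}
\tn{v}\le C\,R^{7/2}\,\|\phi\| ,
\label{seed}
\end{equation}
so (\ref{int}) is solvable with a $\tau_0$ depending only on $k$, $R$ and a bound
for $\|\phi\|$. The terms of the series are $u_m=e^{m\tau}U_m$, where
\begin{equation}
U_m=\int_0^\infty e^{-mt}e^{t\LL}\sum_{0<j<m}Q(U_j,U_{m-j})\,dt,\qquad m\ge2 .
\label{rec}
\end{equation}
They do not depend on $x_3$, $k$ or $R$, and by induction their norms grow at
most polynomially in $r$. The estimate (\ref{bil}) gives (\ref{asym}). The
constraints hold because they are conserved and $u\to0$ as $\tau\to-\infty$.

Conversely, let a solution obey (\ref{asym}), and apply Duhamel's formula to
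$u-e^\tau U_1$ from a time $\tau'$. The boundary term is
$O(e^{\frac54(\tau-\tau')+\frac32\tau'})$ and disappears as $\tau'\to-\infty$. The
solution therefore satisfies (\ref{int}), which proves uniqueness once $M$ is
taken large enough and $\tau_0$ is lowered accordingly.

We continue the solution up the cone to $\tau=R-1$ by the usual energy argument
in two space dimensions \cite{gv}. The curvature $F=(E,B)$ satisfies
$\partial_\tau F=(-D\times B,D\times E)$. Commuting $D_j$ with $\partial_\tau$ or
$D_i$ produces a factor of $F$. Let $N_j$ be the $L^2$ norm of $D^jF$ on the disc
$|x_\perp|<R-\tau$. The energy inequality, Kato's inequality and the planar
inequality $\|f\|_{L^4}^2\le C\|f\|_{L^2}\|f\|_{H^1}$ give
\begin{equation}
\begin{split}
&\dot N_0\le0,\qquad \dot N_1\le C\|F\|_{L^4}^2\le CN_0(N_0+N_1),\\
&\dot N_2\le C\|F\|_{L^4}\|DF\|_{L^4}\le C(N_0+N_1)(N_1+N_2).
\end{split}
\label{glob}
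\end{equation}
Thus $N_0,N_1,N_2$ stay bounded, and with them $\sup|F|$. Since
$\partial_\tau a=E$, all of $u$ is bounded. A bounded solution of a semilinear
symmetric hyperbolic system can be continued, with bounds on all its Sobolev
norms \cite{majda}. The norm $\|u[\phi](\tau)\|_{k,R-\tau}$ is therefore bounded
for $\tau\le R-1$ in terms of $k$, $R$ and $\|\phi\|$. The solutions on different
cones agree by uniqueness, and the cones exhaust space-time.

Suppose that the series terminates. The finite sum then solves (\ref{ym})
identically in $e^\tau$, so it equals $u[\phi]$ at all times. If $\phi\ne0$, its
electric field grows at least like $e^\tau$ in $L^2$ of some disc of radius $r$.
On the other hand, by (\ref{seed}) we can choose $\tau_0$ with
$|\tau_0|\le C\ln 2R$ and $\|u(\tau_0)\|_{k,R-\tau_0}\le C$, where $C$ is
independent of $R$. Then $N_0\le CR$. Taking $R=\tau+r$ bounds the same norm of
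$E$ by $C(\tau+r)$, a contradiction.

Finally, $\phi^\sharp\wedge\phi^\sharp=-|\phi|^2\bar B$, so $U_2$ is neutral. By
(\ref{rec}) it obeys $(2-\LL)U_2=(0,0,-|\phi|^2\bar B)$. Its magnetic part is
$f\bar B$ with $(4-\Delta)f=-2|\phi|^2$. The only polynomially bounded solution is
obtained with the Green function $K_0(2|x_\perp|)/2\pi$. This gives (\ref{dens})
and completes the proof of (I).

\bigskip

The same estimates reduce (II) to a linear problem. Let $\|\phi\|\le M$, let $v$
be either kind of linear solution described after (\ref{lip}), and put
$\delta=\tn{v-e^\tau U_1[\phi]}$. From here on the supremum in $\tn{\cdot}$ is
taken over all $\tau\le0$. For $\delta\le1$, (\ref{lip}) shows that the
corresponding nonlinear solution $u$ differs from $u[\phi]$ by at most $2\delta$
up to a time $\tau_0(k,R,M)$. Afterwards
$d(\tau)=\|u-u[\phi]\|_{k,R-\tau}$ satisfies
\[
d(\tau)\le C\delta+C\int_{\tau_0}^\tau(d+d^2)\,d\tau'
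\]
by (\ref{lin}), (\ref{alg}) and the bound on $u[\phi]$ found above. By Gronwall's
inequality, for $\delta$ below a threshold depending on $k,R,M$, the solution $u$
exists on the cone and
\begin{equation}
\sup_{\tau\le R-1}\|u(\tau)-u[\phi](\tau)\|_{k,R-\tau}\le C(k,R,M)\,\delta .
\label{stab}
\end{equation}
Time derivatives are controlled by the equation. In particular $u[\phi]$ depends
continuously on $\phi\in\FF$, in the topology used in (II).

Fix $s$, and move the origin to $t=T$, $x_3=s\sqrt T$. Let $v^\ep$ be the linear
solution with the same data as $u^\ep$, extended by zero to $\tau<-T$. Define
\begin{equation}
\phi^\ep_s(x_\perp)=\frac{\ep e^T}{2}\int
\frac{e^{-(s\sqrt T-h)^2/2T}}{\sqrt{2\pi T}}\;\xi(x_\perp,h)\,dh .
\label{phieps}
\end{equation}
We shall show that, for all $k$ and $R$,
\begin{equation}
\tn{v^\ep-e^\tau U_1[\phi_s^\ep]}\to0\quad\hbox{in probability},
\label{claim}
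\end{equation}
and that $\phi_s^\ep\to\phi_s$ in $\FF$, jointly in law in case (c). These two
facts imply (II). Indeed $\|\phi^\ep_s\|$ is then bounded in probability, so
(\ref{stab}) gives $u^\ep-u[\phi_s^\ep]\to0$ in probability, and
$u[\phi^\ep_s]\to u[\phi_s]$ by continuity.

\bigskip

We first remove from (\ref{claim}) everything outside the unstable band. In the
original coordinates the base of the cone lies in $|x|<2T$ for small $\ep$. We
may therefore multiply $a^\ep$ and $E^\ep$ by $\chi(x/T)$, where $\chi$ is
smooth, equals one for $|x|\le4$ and vanishes for $|x|\ge5$. Let $N$ be the norm
$\|\cdot\|_{2k+1,\infty}$ of the data so cut off. By (\ref{data}),
$\langle N\rangle\le C\ep T^p$, and hence
\begin{equation}
e^{3T/4}N\to0\quad\hbox{in probability.}
\label{small}
\end{equation}
The term $\frac12a\wedge a$ in the initial value of $b$ contributes at most
$Ce^{5T/4}N^2$ to (\ref{claim}), by (\ref{lin}) and (\ref{alg}), and can be
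dropped. What remains is a linear solution $v$ with $b=\nabla\times a$ and
\[
\partial_t^2a=-Ha,\qquad
H=\nabla\times\nabla\times{}+S=-\nabla^2+2S+\nabla\,\nabla\cdot{}
\]
By (\ref{sharp}) the range of $\Pi$ is invariant under the symmetric operators
$\nabla\times$ and $S$. Thus $\Pi$, applied to each of $a,E,b$, commutes with the
linear evolution. The Gaussian bound on the derivatives of $K$ shows that $\Pi$
is bounded in each norm $\|\cdot\|_{k,\infty}$.

The operator $H$ is non-negative on the kernel of $\Pi$. For neutral fields this
is clear. A charged field can be written as $a=a'+\nabla\omega$ with
$\nabla\cdot a'=0$, because $-\nabla^2\ge1$ on charged scalars. We have
$H\nabla\omega=0$ by direct calculation and $\Pi\nabla\omega=0$ by (\ref{sharp}).
So $\Pi a=0$ implies $\Pi a'=0$, and
\[
(a,Ha)=\big(a',(-\nabla^2+2S)a'\big)\ge0 .
\]
The last step uses the spectrum $2j+1+q^2+2S$ of \cite{no}, where $j$ is the
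Landau level and $q$ the momentum along $x_3$. It is negative only for $j=0$,
$S=-1$, which is the range of $\Pi$.

For $(1-\Pi)v$, conservation of $\|E\|^2_{L^2}+(a,Ha)$ now gives
$\|E\|_{L^2}\le CN$. It follows that $\|a\|_{L^2}\le C(1+t)N$. The same bound
holds for $b$, since $\|b\|^2_{L^2}=(a,Ha)-(a,Sa)$. Integration by parts gives the
interpolation inequality
$\|f\|^2_{k,\infty}\le C\|f\|_{0,\infty}\|f\|_{2k,\infty}$. Combining it with
(\ref{lin}) at order $2k$, we obtain
\[
\|(1-\Pi)v(t)\|_{k,\infty}\le C(1+t)^{1/2}e^{5t/8}N\le Ce^{3t/4}N .
\]
The contribution of this part to (\ref{claim}) is at most $Ce^{3T/4}N$, and it
tends to zero by (\ref{small}).

\bigskip

The unstable part is
$\Pi v=\ep\,(\psi^\sharp,\partial_t\psi^\sharp,(-i\partial_3\psi)^\sharp)$, where
\begin{equation}
\partial_t^2\psi=\partial_3^2\psi+\psi,\qquad
\psi(0)=P(\chi\alpha),\quad\partial_t\psi(0)=P(\chi\beta).
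\label{kg}
\end{equation}
Because of the Gaussian kernel, omitting $\chi$ changes these data on $|x|<2T$ by
$O(T^pe^{-T^2/2})$ in the mean. This is negligible by (\ref{lin}), and we omit
$\chi$. In case (a) the solution is $\psi=\cosh t\,P\alpha+\sinh t\,P\beta$, and
(\ref{claim}) follows at once.

In the other cases we Fourier transform in $x_3$. Then $\psi$ and
$\partial_t\psi$ are obtained from $P\alpha$ and $P\beta$ by the multipliers
\[
\mu_t(q)=\cosh t\gamma,\quad \gamma^{-1}\sinh t\gamma,\quad \gamma\sinh t\gamma,
\qquad \gamma=\sqrt{1-q^2}.
\]
Each of them satisfies
\begin{equation}
|\mu_t(q)|\le
\begin{cases}
Ce^{t-tq^2/2}, & |q|\le\frac12,\\
C(1+t)(1+|q|)\,e^{\sqrt3\,t/2}, & |q|\ge\frac12,
\end{cases}
\label{mult}
\end{equation}
and, for fixed $\tau$ and $q'$,
\begin{equation}
e^{-T}\mu_{T+\tau}\big(q'/\sqrt T\big)\to\tfrac12e^\tau e^{-q'^2/2}.
\label{mlim}
\end{equation}

Let $\eta$ be any transverse covariant derivative of $P\alpha$ or $P\beta$. For a
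multiplier $\mu$ we have, in cases (b) and (c) respectively,
\[
|\mu(-i\partial_3)\eta|\le\int|\mu|\,|\hat\eta|\,\frac{dq}{2\pi},\qquad
\big\langle|\mu(-i\partial_3)\eta|^2\big\rangle=\int|\mu|^2f_\eta\,\frac{dq}{2\pi},
\]
where $f_\eta$ is the spectral density of $\eta$ along $x_3$. By our assumptions
$\hat\eta$ and $f_\eta$ are bounded and rapidly decreasing in $q$, uniformly in
$x_\perp$. By (\ref{mult}), each spatial derivative of $\Pi v$ therefore has, at
every point, a root mean square of at most
\begin{equation}
C\ep e^t(1+t)^{-\theta}\le Ce^\tau\Big(\frac T{1+t}\Big)^\theta
\le Ce^\tau(1+|\tau|)^{1/2},\qquad -T\le\tau\le0 .
\label{rms}
\end{equation}
The function $\phi_s^\ep$ is obtained from $\xi$ by the multiplier
$\frac12\ep e^Te^{-Tq^2/2}$. So it and its derivatives are uniformly bounded in
mean square, and $e^\tau U_1[\phi_s^\ep]$ also obeys (\ref{rms}).

Let $\Delta^\ep=\Pi v-e^\tau U_1[\phi^\ep_s]$. At a fixed point $(\tau,x)$ of the
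shifted coordinates, substitute $q=q'/\sqrt T$. The shift by $x_3$ supplies a
factor $e^{iq'x_3/\sqrt T}\to1$, and each $\partial_3$ supplies a factor
$iq'/\sqrt T\to0$. By (\ref{mult}), (\ref{mlim}) and dominated convergence,
$\Delta^\ep$ and all its spatial derivatives tend to zero in mean square.

Since $\Delta^\ep$ solves the linear equation, (\ref{lin}) bounds it on each unit
time interval by its value at the start of the interval. Hence
\[
\sup_{-T\le\tau\le0}e^{-3\tau/4}\|\Delta^\ep(\tau)\|_{k,R-\tau}
\le C\sum_\tau e^{-3\tau/4}\|\Delta^\ep(\tau)\|_{k,R-\tau},
\]
where the sum is over $\tau=-T$ and the integers in $(-T,0]$. By (\ref{rms}) the
mean of each term is at most $Ce^{\tau/4}(R-\tau)^2$, and it tends to zero for
fixed $\tau$. The mean of the sum therefore tends to zero. The times $\tau<-T$,
at which $v^\ep=0$, contribute at most $CT^{7/2}e^{-T/4}\|\phi_s^\ep\|$. This
proves (\ref{claim}).

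\bigskip

It remains to identify the seeds. In case (a), (\ref{phieps}) equals
$\frac12\xi$. In case (b) it converges to $e^{-s^2/2}\int\xi\,dx_3$ by dominated
convergence.

In case (c) the commutator $M_cM_{c'}M_{-c}M_{-c'}$ is a constant phase, which can
take any value. The law of $\xi$ is therefore invariant under constant phases,
and $\langle\xi\rangle=\langle\xi(x)\xi(y)\rangle=0$. Put
\[
\Gamma(x,y)=\int\langle\xi(x_\perp,h)\,\bar\xi(y_\perp,0)\rangle\,dh .
\]
Since $\xi$ lies in the lowest level, $\Gamma/K$ is holomorphic in $z$ and in
$\bar w$. By homogeneity it equals $\sigma^2$ for $w=z$. Such a function is
determined by its values on the diagonal, so $\Gamma=\sigma^2K$. This is the
reason why the spatial structure of the noise is forgotten.

The cross spectral density $f_{xy}(q)$ of $\xi$ is bounded and continuous, with
$f_{xy}(0)=\Gamma(x,y)$. With our choice of $T$,
\[
\langle\phi^\ep_s(x)\bar\phi^\ep_{s'}(y)\rangle
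=\frac{\sqrt{4\pi T}}{\sigma^2}\int e^{-Tq^2+iq(s-s')\sqrt T}f_{xy}(q)\,
\frac{dq}{2\pi}\;\longrightarrow\;K(x,y)\,e^{-(s-s')^2/4}.
\]
For Gaussian noise this proves convergence of the finite-dimensional
distributions to those of (\ref{cov}).

For noise of finite range we use the following central limit theorem
\cite{clt}: the row sums of a centred $m$-dependent triangular array, with $m$
fixed, are asymptotically normal if the array satisfies Lindeberg's condition.
Take a real linear combination of the real and imaginary parts of finitely many
values $\phi^\ep_{s_l}(x_l)$. If its limiting variance is zero there is nothing to
prove. Otherwise write it as $\sum_jX_j$, where $X_j$ is the contribution of
$j\le h<j+1$ to (\ref{phieps}). The terms with $|j|>T$ are negligible in mean
square. The $X_j$ are centred and $m$-dependent for any integer $m\ge\ell+1$.
Moreover $|X_j|\le\lambda_jY_j$, where
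\[
Y_j=\sum_l\int_j^{j+1}|\xi(x_l,h)|\,dh,\qquad
\max_j\lambda_j\le CT^{-1/4},\qquad \sum_j\lambda_j^2\le C .
\]
The $Y_j$ are identically distributed and square integrable. So for each
$\kappa>0$ the Lindeberg sum is at most
$C\langle Y_0^2\,{\bf 1}\{Y_0>\kappa T^{1/4}/C\}\rangle$, which tends to zero.
The finite-dimensional distributions again converge to those of (\ref{cov}).

Lastly, the mean of $\int|\phi_s^\ep|^2(1+|x_\perp|^2)^{-3/2}d^2x$ is bounded
uniformly in $\ep$. A set of lowest level functions on which this integral is
bounded is relatively compact in $\FF$, by Montel's theorem and the faster decay
of the weight defining $\FF$. The laws of $\phi^\ep_s$ are thus tight, and they
converge in $\FF$. The proof of (II) is complete.

\bigskip

We close with three consequences. The first is the precise form taken by the
assertion of \cite{gn}. A mode at rest with real frequency has $\xi=0$, and at
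the time $T$ it has left no trace on the background. The unstable mode has
$\xi\ne0$, and by that time it has produced a field of order one, however small
$\ep$ is. By (\ref{bil}) and (\ref{claim}), the term of order $m$ in the
perturbation series of $u^\ep$ tends to $e^{m\tau}U_m$. Infinitely many of these
limits are non-zero, so no finite order of classical perturbation theory gives
the correct limit.

The second is that (\ref{time}) is the lifetime of the background in a gauge
invariant sense. Let $\mathcal E(t)$ be the electric energy in the unit ball. The
bound on the solution of (\ref{int}) gives $\mathcal E(T+\tau)\le Ce^{3\tau/2}$
for $-T\le\tau\le\tau_0$. If $\phi_0\neq0$, then (\ref{main}) and (\ref{dens})
show that $\mathcal E(T+\tau_1)$ has a positive limit for some $\tau_1$. Thus
$\mathcal E$ first reaches a small level, independent of $\ep$, at the time
$T+O(1)$. For noise the same holds with probability as close to one as we wish,
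if the level and the $O(1)$ are chosen accordingly. In particular the background
is nonlinearly unstable under arbitrarily small perturbations of compact
support.

The third concerns the pattern formed from noise. By (\ref{cov}), at each height
the seed has the law of
\[
e^{-|z|^2/4}\sum_{j\ge0}\zeta_j\,\frac{z^j}{\sqrt{2^jj!}} ,
\]
with independent standard complex Gaussians $\zeta_j$. The vortices with which
the charged condensate is born are therefore the zeros of the Gaussian entire
function. They form a homogeneous and isotropic point process of mean density
$1/2\pi$, one per flux quantum \cite{sodin}. Along the field the seed
decorrelates as $e^{-x_3^2/4T}$, so the pattern is coherent over a length of
order $\sqrt{\ln\ep^{-1}}$.

Much about the final state is still unknown. We have described every bounded
interval of $\tau$, but not the limit $\tau\to+\infty$, in which the dependence on
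$x_3$ may become important again. Our data are smooth, so for vacuum
fluctuations the result applies to the classical-statistical evolution with a
fixed smooth cutoff on the initial spectrum. It makes no claim about the quantum
effective action discussed in \cite{sav22}. Within the classical theory, the
late-time problem now has a canonical starting point, the random solution
$u[\phi_0]$, which contains no free parameter.

\end{document}
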